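\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Span{\operatorname{span}}

\title[Adequate Turaev genus one links]{An elementary proof of the characterization of adequate Turaev genus one links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Qazaqzeh, Chbili, and Lowrance that the non-split links whose Jones polynomial has span one less than the crossing number are exactly the adequate links of Turaev genus one. The main step is a dimension count in the Tait graph.
\end{abstract}

\maketitle

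\section{Introduction}
\label{sec:intro}

Kauffman \cite{Kau87}, Murasugi \cite{Mur87}, and Thistlethwaite \cite{Thi87} showed that the span of the Jones polynomial $V_L(t)$ of a non-split link $L$ never exceeds the crossing number $c(L)$, and that the two agree precisely for alternating links. This paper concerns the links for which the span falls short by one.

A \textit{state} $\sigma$ of a link diagram $D$ is obtained by giving each crossing its $A$-resolution or its $B$-resolution. It consists of $|\sigma|$ disjoint circles. Write $\sigma_A(D)$ and $\sigma_B(D)$ for the all-$A$ and all-$B$ states. The diagram is \textit{$A$-adequate} if, at every crossing, the two arcs of the resolution lie on different circles of $\sigma_A(D)$. One defines \textit{$B$-adequate} in the same way using $\sigma_B(D)$. A diagram with both properties is \textit{adequate}, and so is the link it represents \cite{LT88}. If $D$ is connected and has $c(D)$ crossings, then its Turaev surface \cite{Tur87,DFKLS08} has genus
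\begin{equation}
\label{eq:genus}
g_T(D)=\tfrac12\bigl(c(D)+2-|\sigma_A(D)|-|\sigma_B(D)|\bigr).
\end{equation}
The least value of $g_T(D)$ among the diagrams of a non-split link $L$ is its \textit{Turaev genus} $g_T(L)$.

Our purpose is to give a simpler proof of the following result of \cite{QCL25}.

\begin{theorem}[Qazaqzeh, Chbili, Lowrance]
\label{thm:main}
Let $L$ be a non-split link in $S^3$. Then $L$ is adequate with $g_T(L)=1$ if and only if
\[\Span V_L(t)=c(L)-1.\]
\end{theorem}

The forward implication was known before \cite{QCL25} and comes from work of Abe \cite{Abe09}. The content of the theorem is the backward implication, which is proved twice in \cite{QCL25}. The first proof combines Thistlethwaite's theorems on the two-variable Kauffman polynomial \cite{Thi88a,Thi88b} with the arc index bounds of Morton and Beltrami \cite{MB98} and of Jin and Park \cite{JP10}. The second combines Bae and Morton's formula for the extreme Jones coefficients \cite{BM03} with the classification of Turaev genus one diagrams by Kim \cite{Kim18} and by Armond and Lowrance \cite{AL17}, and then examines the state circles of the diagrams in that classification.

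Our proof of the backward implication uses none of these theorems. It needs only the classical facts about the Kauffman bracket recalled in Section \ref{sec:background}, and it makes no distinction between prime and composite diagrams. The number $g_T(D)$ is the dimension of the space of mod $2$ boundaries common to the positive and negative parts of the Tait graph. When this dimension is one, any two nonzero elements of the space are equal. Comparing an inadequate crossing with the boundary of a face in this way shows directly where $D$ can be simplified.

The closest earlier argument is the second proof in \cite{QCL25}, and two of our steps come from it. Lemma \ref{lem:cancel} is an instance of the cancellation found by Bae and Morton, and Lemma \ref{lem:reduce} uses the isotopy that ends that proof. Lemma \ref{lem:genus} is a reformulation of a spanning tree formula of Champanerkar, Kofman, and Stoltzfus \cite{CKS07}. We prove all three lemmas from scratch. The new step is the proof of Proposition \ref{prop:key}, which takes the place of the classification and of the analysis of state circles.

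Section \ref{sec:background} fixes notation and states the results that we quote. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:cor} records a corollary of the proof and comments on higher genus.

\section{Background}
\label{sec:background}

This section reviews the Jones polynomial, adequate links, and the Tait graph. Throughout, $D$ is a diagram on $S^2$ of a non-split link $L$. In particular, $D$ is connected.

\subsection{The Jones polynomial}
If $b(\sigma)$ denotes the number of $B$-resolutions in a state $\sigma$, then the Kauffman bracket of $D$ is
\begin{equation}
\label{eq:sum}
\langle D\rangle=\sum_\sigma A^{c(D)-2b(\sigma)}(-A^2-A^{-2})^{|\sigma|-1},
\end{equation}
and $\Span\langle D\rangle=4\Span V_L(t)$. By \cite{Kau87}, every exponent in $\langle D\rangle$ lies between
\[m=-c(D)-2|\sigma_B(D)|+2\quad\text{and}\quad M=c(D)+2|\sigma_A(D)|-2.\]
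Let $a_m$ and $a_M$ be the coefficients of $A^m$ and $A^M$. Since $M-m=4(c(D)-g_T(D))$, we have
\begin{equation}
\label{eq:span}
\Span V_L(t)\leq c(D)-g_T(D),
\end{equation}
with equality exactly when $a_m$ and $a_M$ are both nonzero. Passing to the mirror image of $D$ exchanges the two resolutions, and so exchanges $a_m$ and $a_M$.

\subsection{Adequate links and Turaev genus}
We quote three facts.
\begin{enumerate}
\item[(F1)] If $g_T(L)=0$, then $L$ is alternating and $\Span V_L(t)=c(L)$ \cite{Kau87,Mur87,Thi87,Tur87}.
\item[(F2)] If $D$ is $A$-adequate, then $a_M=\pm1$. If $D$ is $B$-adequate, then $a_m=\pm1$ \cite{LT88}.
\item[(F3)] If $D$ is adequate, then $g_T(D)=g_T(L)$ \cite{Abe09}.
\end{enumerate}
Facts (F2) and (F3) enter the proof of Theorem \ref{thm:main} only in the forward implication, as they do in \cite{QCL25}. Abe's paper is phrased for knots, but the reason for (F3) does not depend on the number of components: reduced Khovanov homology lies in at most $g_T(L)+1$ adjacent diagonals \cite{CKS07}, while the all-$A$ and all-$B$ states of an adequate diagram $D$ carry nonzero classes that are $g_T(D)$ diagonals apart \cite{Kho03}.

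\subsection{The Tait graph}
Shade the regions of $D$ in checkerboard fashion. The \textit{Tait graph} $G$ is the connected plane graph with a vertex in each shaded region and an edge through each crossing. Its faces correspond to the unshaded regions. We use the same letter for a vertex or face and its region, and for an edge and its crossing.

An edge is \textit{positive} if the $A$-resolution of its crossing joins the two shaded corners, and \textit{negative} otherwise. Reversing the shading reverses the sign of every crossing. If two consecutive crossings on a strand have opposite signs, then the strand passes over at both or under at both. Let $E_+$ and $E_-$ be the sets of positive and negative edges, and let $G_+$ be the spanning subgraph with edge set $E_+$. A \textit{bridge} of $G_+$ is an edge of $G_+$ that lies on no cycle of $G_+$.

Let $n$ be the number of vertices of $G$. For a set $S$ of edges, let $k(S)$ be the number of components of the spanning subgraph with edge set $S$. A regular neighborhood of this subgraph is a planar surface with $k(S)$ components and Euler characteristic $n-|S|$. Its boundary is the state $\sigma_S$ that joins the shaded corners at exactly the crossings in $S$. Hence
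\begin{equation}
\label{eq:circles}
|\sigma_S|=2k(S)+|S|-n.
\end{equation}
Every state has this form, with $\sigma_A(D)=\sigma_{E_+}$ and $\sigma_B(D)=\sigma_{E_-}$.

\section{Proof of the main theorem}
\label{sec:proof}

We begin with three lemmas that hold in every genus. For a set $S$ of edges of $G$, let $\partial S$ be the sum of the ends of its edges, taken in the $\mathbb{F}_2$-vector space whose basis is the vertex set. Define subspaces
\[W_+=\{\partial S\mid S\subseteq E_+\}\quad\text{and}\quad W_-=\{\partial S\mid S\subseteq E_-\}.\]

\begin{lemma}
\label{lem:genus}
The space $W_+\cap W_-$ has dimension $g_T(D)$.
\end{lemma}

\begin{proof}
We have $\dim W_\pm=n-k(E_\pm)$, and $\dim(W_++W_-)=n-1$ because $G$ is connected. Thus $\dim(W_+\cap W_-)=n+1-k(E_+)-k(E_-)$. By Equations \eqref{eq:genus} and \eqref{eq:circles}, this number is $g_T(D)$.
\end{proof}

The next lemma is a form of Bae and Morton's cancellation \cite{BM03}. Paths have no repeated vertices and may consist of a single vertex.

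\begin{lemma}
\label{lem:cancel}
Let $y$ be a negative edge whose ends are joined by a path $P$ in $G_+$. If $a_M\neq0$, then $P$ contains a bridge of $G_+$.
\end{lemma}

\begin{proof}
Consider the state with $B$-resolutions at $X\subseteq E_+$ and $Y\subseteq E_-$. It is $\sigma_S$ for $S=(E_+\setminus X)\cup Y$. By Equation \eqref{eq:circles}, the leading monomial of its term in the sum \eqref{eq:sum} is
\[(-1)^{|\sigma_A(D)|-1+|X|+|Y|}A^{M-4d},\quad\text{where } d=k(E_+)+|X|-k(S).\]
Since $k(S)\leq k(E_+\setminus X)\leq k(E_+)+|X|$, we have $d\geq0$, and $d=0$ requires every edge of $X$ to be a bridge of $G_+$. So only states in which $X$ consists of bridges contribute to $a_M$.

Suppose that $P$ contains no bridge. Then $P\subseteq S$ for all of these states. Adding $y$ to $Y$, or removing it, therefore preserves $k(S)$ and $d$, while it reverses the sign of the leading monomial. The contributions cancel in pairs, and $a_M=0$.
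\end{proof}

The isotopy in the third lemma appears in \cite[Section 4]{QCL25}, where it is applied to alternating tangles. Its last step is akin to the transfer move on rational tangles \cite{KL04}.

\begin{lemma}
\label{lem:reduce}
Let $x$ be a positive edge with distinct faces $f$ and $h$ on its two sides, and let $y$ be a negative edge with distinct ends $u$ and $v$. If the boundary of each of $f$ and $h$ contains both $u$ and $v$, then $c(L)<c(D)$.
\end{lemma}

\begin{proof}
Each of the regions $u,v$ shares an arc of $D$ with each of the regions $f,h$. So there is a simple closed curve $\theta$ that passes through $u,f,v,h$ in this order and crosses $D$ four times. Draw an arc from $\theta$ to itself that runs through $f$, the crossing $x$, and $h$. Draw another that runs through $u$, the crossing $y$, and $v$. Choose both to meet $\theta$ only at their endpoints. The arcs are disjoint and their endpoints alternate on $\theta$, so they lie on opposite sides of $\theta$. Together with $\theta$, they cut $S^2$ into four disks. Each disk holds a four-ended tangle, with two ends on $\theta$ and two ends at $x$ or $y$. Up to exchanging the names $f$ and $h$, the diagram $D$ is thus the first one in Figure \ref{fig:move}.

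Flype $x$ across $R_1$ and $y$ across $R_3$ to obtain the second diagram. The flypes preserve the number of crossings and the signs of $x$ and $y$. These two crossings are now consecutive on a strand $s$, which passes over at both. All other crossings lie in two disks $U$ and $U'$. In the annulus between the disks, the diagram consists of $s$ and three disjoint arcs from $U$ to $U'$. The three arcs cut the annulus into three pieces, and any two of these pieces are adjacent. Hence the overpass $s$ can be rerouted so that it has at most one crossing instead of two.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.44, thick, font=\scriptsize,
  ovr/.style={preaction={draw=white,line width=4pt}},
  rc/.style={rounded corners=1mm}]
% first diagram
\draw (.4,-.8)--(-.4,.8);
\draw[ovr] (-.4,-.8)--(.4,.8);
\draw (3.3,-.4)--(4.7,.4);
\draw[ovr] (3.3,.4)--(4.7,-.4);
\draw[rc] (.4,1.9)--(.4,2.6)--(1.5,2.6)--(1.5,.4)--(2.1,.4);
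\draw[rc] (.4,-1.9)--(.4,-2.6)--(1.5,-2.6)--(1.5,-.4)--(2.1,-.4);
\draw[rc] (-.4,1.9)--(-.4,3.3)--(6.5,3.3)--(6.5,.4)--(5.9,.4);
\draw[rc] (-.4,-1.9)--(-.4,-3.3)--(6.5,-3.3)--(6.5,-.4)--(5.9,-.4);
\draw[fill=white] (-.65,.8) rectangle (.65,1.9);
\draw[fill=white] (-.65,-1.9) rectangle (.65,-.8);
\draw[fill=white] (2.1,-.6) rectangle (3.3,.6);
\draw[fill=white] (4.7,-.6) rectangle (5.9,.6);
\draw[rc,thin,dashed,blue] (-1.1,-2.2) rectangle (.95,2.2);
\node at (0,1.35) {$R_1$};
\node at (0,-1.35) {$R_2$};
\node at (2.7,0) {$R_3$};
\node at (5.3,0) {$R_4$};
\node at (-.6,0) {$x$};
\node at (4,.75) {$y$};
\node at (4,2.2) {$u$};
\node at (4,-2.2) {$v$};
\node at (1.35,0) {$f$};
\node at (-1.55,0) {$h$};
\node[blue] at (-1.5,2) {$\theta$};
\draw[->] (7,0)--(8,0);
% second diagram
\begin{scope}[xshift=9.4cm]
\draw[rc] (.4,-.2)--(-.4,1.4)--(-.4,3.3)--(6.5,3.3)--(6.5,.4)--(5.9,.4);
\draw[rc] (.4,-1.9)--(.4,-2.6)--(1.5,-2.6)--(1.5,-.4)--(2.1,-.4)--(3.7,.4)--(4.2,.4);
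\draw[rc] (-.4,-1.9)--(-.4,-3.3)--(6.5,-3.3)--(6.5,-.4)--(5.9,-.4);
\draw[rc,ovr,red] (-.4,-.2)--(.4,1.4)--(.4,2.6)--(1.5,2.6)--(1.5,.4)--(2.1,.4)--(3.7,-.4)--(4.2,-.4);
\draw[fill=white] (-.65,-1.9) rectangle (.65,-.2);
\draw[fill=white] (4.2,-.6) rectangle (5.9,.6);
\node at (0,-1.05) {$U$};
\node at (5.05,0) {$U'$};
\node at (-.6,.6) {$x$};
\node at (2.9,.75) {$y$};
\node[red] at (1.95,2) {$s$};
\draw[->] (6.9,0)--(7.8,0);
\end{scope}
% third diagram
\begin{scope}[xshift=18.9cm]
\draw[rc] (.4,-.2)--(-.4,1.4)--(-.4,3.3)--(6.5,3.3)--(6.5,.4)--(5.9,.4);
\draw[rc] (.4,-1.9)--(.4,-2.6)--(1.5,-2.6)--(1.5,-.4)--(2.1,-.4)--(3.7,.4)--(4.2,.4);
\draw[rc] (-.4,-1.9)--(-.4,-3.3)--(6.5,-3.3)--(6.5,-.4)--(5.9,-.4);
\draw[rc,ovr,red] (-.4,-.2)--(-.4,.3)--(-1.2,.3)--(-1.2,-3.9)--(3.5,-3.9)--(3.5,-.4)--(4.2,-.4);
\draw[fill=white] (-.65,-1.9) rectangle (.65,-.2);
\draw[fill=white] (4.2,-.6) rectangle (5.9,.6);
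\node at (0,-1.05) {$U$};
\node at (5.05,0) {$U'$};
\node[red] at (3.95,-2) {$s$};
\end{scope}
\end{tikzpicture}
\caption{The isotopy of Lemma \ref{lem:reduce}. The tangles $R_i$ are arbitrary. The disk $U$ holds $R_2$ and the overturned $R_1$, and $U'$ holds $R_4$ and the overturned $R_3$.}
\label{fig:move}
\end{figure}

The following proposition is the heart of the proof.

\begin{proposition}
\label{prop:key}
Suppose that $c(D)=c(L)$ and $g_T(D)=1$. If $a_M\neq0$, then $D$ is $A$-adequate.
\end{proposition}

\begin{proof}
Suppose instead that both arcs of the $A$-resolution at some crossing $y$ lie on one circle of $\sigma_A(D)$. Choose the shading so that $y$ is negative, and let $u$ and $v$ be its ends. Since $\sigma_A(D)$ bounds a neighborhood of $G_+$, there is a path $P$ from $u$ to $v$ in $G_+$. By Lemma \ref{lem:cancel}, $P$ contains a bridge $x$ of $G_+$. In particular $u\neq v$, so $u+v=\partial P=\partial\{y\}$ is a nonzero element of $W_+\cap W_-$. By Lemma \ref{lem:genus}, it is the only one.

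The edge $x$ lies on the cycle $P\cup\{y\}$, so the faces $f$ and $h$ on its two sides are distinct. Let $Z$ be the set of edges that have $f$ on exactly one side, and put $Z_\pm=Z\cap E_\pm$. The boundary of $f$ is a closed walk, so $\partial Z=0$, and hence
\[\partial Z_+=\partial Z_-\in W_+\cap W_-.\]
This element is nonzero. Otherwise $Z_+$ would be a union of cycles of $G_+$, whereas it contains the bridge $x$. Therefore $\partial Z_+=u+v$, and both $u$ and $v$ lie on the boundary of $f$. The same argument applies to $h$. Lemma \ref{lem:reduce} now gives $c(L)<c(D)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a diagram $D$ of $L$ with $c(D)=c(L)$.

Assume first that $L$ has an adequate diagram $D'$ and that $g_T(L)=1$. By (F2), equality holds in \eqref{eq:span} for $D'$, and by (F3), $g_T(D')=1$. Thus $\Span V_L(t)=c(D')-1\geq c(L)-1$. Inequality \eqref{eq:span} for $D$ gives $\Span V_L(t)\leq c(L)-1$, so equality holds.

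Conversely, assume that $\Span V_L(t)=c(L)-1$. Then $g_T(L)\geq1$ by (F1), and $g_T(D)\leq1$ by Inequality \eqref{eq:span}. Hence $g_T(L)=g_T(D)=1$. Equality then holds in \eqref{eq:span}, so $a_m$ and $a_M$ are nonzero. Proposition \ref{prop:key}, applied to $D$ and to its mirror image, shows that $D$ is adequate.
\end{proof}

\section{Consequences}
\label{sec:cor}

Proposition \ref{prop:key} treats the two ends of the bracket separately. Combined with (F2), it determines each extreme coefficient up to sign, with no hypothesis on the span.

\begin{corollary}
Let $D$ be a minimum crossing diagram of a non-split link, and suppose that $g_T(D)=1$. Then $a_M=\pm1$ if $D$ is $A$-adequate, and $a_M=0$ otherwise. Likewise, $a_m=\pm1$ if $D$ is $B$-adequate, and $a_m=0$ otherwise.
\end{corollary}

\begin{remark}
It is conjectured in \cite{QCL25} that the equation $\Span V_L(t)=c(L)-g_T(L)$ characterizes non-split adequate links of every Turaev genus. Goyal et al.\ \cite{GKL26} verified this for a family of links of Turaev genus two. The proof of Proposition \ref{prop:key} uses the genus only once, to identify $\partial Z_+$ with $u+v$. That step is unavailable when $\dim(W_+\cap W_-)\geq2$, and our argument does not settle the conjecture.
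\end{remark}

\end{document}
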